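# A short proof of Saltman's lifting theorems for cyclic extensions and Brauer classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative ring in which $1+pR$ consists of units. Saltman proved that cyclic Galois extensions of $R/pR$ of degree $p^n$ lift to $R$, after doubling the degree if $p=2$. He also proved that $\operatorname{Br}(R)\to\operatorname{Br}(R/pR)$ is surjective on $p$-primary torsion. We give a short proof of these theorems. We lift the extension to a $p$-adic completion, rescale one Lagrange resolvent, and descend by intersecting two rings. For the Brauer group we glue two ordinary cyclic algebras.

## 1. Introduction

Rings are commutative, apart from Azumaya algebras. A *cyclic extension of degree $q$* of $R$ is a Galois extension $S/R$ with cyclic group of order $q$ and a specified generator $\sigma$. It need not be connected, and isomorphisms must respect $\sigma$. The induced cyclic extension of degree $2q$ is
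$$\operatorname{Ind}S=S\times S,\qquad\text{with generator }(s,t)\mapsto(t,\sigma s).$$
A cyclic extension of $R/pR$ *lifts* if it is isomorphic to $S/pS$ for a cyclic extension $S/R$.

The following are the three main theorems of [S22], as stated in its introduction.

**Theorem 1 (Saltman).** *Let $p$ be a prime, let $n\ge1$, and let $R$ be any ring with $1+pR\subset R^\times$. Put $\bar R=R/pR$.*

*(a) If $p$ is odd, every cyclic extension of $\bar R$ of degree $p^n$ lifts to $R$.*

*(b) If $p=2$ and $\bar S/\bar R$ is cyclic of degree $2^n$, then $\operatorname{Ind}\bar S$ lifts to $R$.*

*(c) For every $p$, each element of $\operatorname{Br}(\bar R)$ of $p$-power order is the image of an element of $\operatorname{Br}(R)$ of $p$-power order.*

Part (a) is false for $p=2$, $n\ge3$ and $R=\mathbb Z_{(2)}$, by Wang's counterexample [W].

### Previous work

The only earlier proof of Theorem 1 known to me is Saltman's. It builds the lift one layer of degree $p$ at a time. It uses:

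- valuation estimates for norms in cyclotomic towers [S22, §2];
- a corestriction along ramified extensions (§3);
- Picard groups of fibre products and Galois module structure (§§4–5);
- an Albert embedding criterion over rings, whose three obstructions must be removed at each layer (§§6–8);
- a theory of "almost cyclic" algebras, for part (c) (§9).

Over $\mathbb Z_{(p)}[\zeta_{p^n}]$, the Artin–Schreier–Witt isogeny itself lifts. This is due to Sekiguchi and Suwa [SS] and was reproved by Dang and Nguyen-Dang [DN]. Those constructions need the roots of unity in the base ring. For valued fields, the analogue of (a) is part of the Grunwald–Wang theorem, which has Kummer-theoretic proofs by Miki [M], Saltman [S82], and Lorenz and Roquette [LR].

### What is new

The new contribution is the proof, which uses none of the five ingredients listed above and no result of [S22]. It treats degree $p^n$ in one step. The main observation is that the units of a completion, modulo the units of the original ring, form a divisible group. A Kummer generator over the completion can therefore be rescaled so that all its defining relations have coefficients in the original ring.

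Several ideas are borrowed. The operator $r-\tau$ in Lemma 3, and its combination with approximation, come from the field case [M, S82, LR]. The end of Lemma 4 is the usual formal patching argument (compare [BL]), which we prove in the form needed. From [S22] we keep the reduction to localized polynomial rings. We also keep its strategy for (c), which is to lift $p$-power roots of the Knus–Ojanguren–Saltman generators using cyclic extensions split along a divisor.

### Standard facts

We use the basic Galois theory of rings [DI, Ch. III]. A cyclic extension $S/R$ is finite étale, has fixed ring $R$, and has surjective trace. Fixed rings of subgroups commute with base change. Being a cyclic extension can be checked after faithfully flat base change. The isomorphism classes in degree $q$ form an abelian group $H^1(R,\mathbb Z/q)$, functorial in $R$, whose zero is the split extension $R^q$.

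Parts (a) and (b) need two more classical facts.

**(H) Hensel's lemma** [St, Tags 0ALJ, 09ZL]. If $R$ is $I$-adically complete, for example if $I^2=0$, then reduction modulo $I$ is an equivalence on finite étale algebras. Hence $H^1(R,\mathbb Z/q)\to H^1(R/I,\mathbb Z/q)$ is bijective.

**(ASW) Artin–Schreier–Witt theory.** Suppose $pR=0$. The Witt vector equation $F(Z)-Z=(a_1,\dots,a_n)$, with $\sigma Z=Z+1$, defines a cyclic extension $\operatorname{AS}(a_1,\dots,a_n)$ of degree $p^n$. Its subextension of degree $p^j$ is $\operatorname{AS}(a_1,\dots,a_j)$. Every cyclic extension of $R$ of degree $p^n$ has this form. This follows from the étale exact sequence
$$0\to\mathbb Z/p^n\to W_n\xrightarrow{F-1}W_n\to0,$$
since $W_n$ is an iterated extension of $\mathbb G_a$ and so $H^1(R,W_n)=0$.

## 2. Lifting cyclic extensions

Let $A$ be the localization of $\mathbb Z[x_1,\dots,x_m]$ at the multiplicative set $1+p\mathbb Z[x_1,\dots,x_m]$. Then
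$$A/pA=\mathbb F_p[x_1,\dots,x_m],\qquad 1+pA\subset A^\times.$$
If $R$ is as in Theorem 1, any choice of images of the $x_i$ defines a homomorphism $A\to R$. Since $A$ is Noetherian and $p$ lies in its Jacobson radical, its $p$-adic completion $\hat A$ is faithfully flat over $A$.

Fix a power $q>1$ of $p$, with $q\ge4$ if $p=2$. Let $\zeta$ be a primitive complex $q$-th root of unity and let $\Gamma=\operatorname{Gal}(\mathbb Q(\zeta)/\mathbb Q)$. For a torsion-free ring $C$, write $C[\zeta]=C\otimes_{\mathbb Z}\mathbb Z[\zeta]$. The group $\Gamma$ acts on the second factor, and $C[\zeta]^\Gamma=C$ because $C$ is flat over $\mathbb Z$.

For a cyclic extension $T/\hat A$ of degree $q$, consider the rings
$$B=A[\zeta]\ \subset\ \hat B=\hat A[\zeta]\ \subset\ T[\zeta].$$
The middle ring is both the $p$-adic completion of $B$ and the fixed ring of $\sigma$ in $T[\zeta]$. The actions of $\sigma$ and $\Gamma$ commute. Each of the three rings is finite over $A$ or $\hat A$, so its Jacobson radical contains $p$. For units of $T[\zeta]$, write $u\sim v$ if $u/v\in B^\times$.

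**Lemma 2.** *The group $\hat B^\times/B^\times$ is divisible.*

*Proof.* Let $u\in\hat B^\times$ and $e\ge1$. Integers prime to $p$ are units, so $pe^2\hat B$ is a positive power of $p\hat B$. We can therefore choose $u_0\in B$ with $u_0\equiv u \pmod{pe^2\hat B}$. Then $u_0$ is a unit modulo $p$, so $u_0\in B^\times$. Write $u/u_0=1+pe^2c$ with $c\in\hat B$. The binomial theorem gives
$$(1+pet)^e=1+pe^2\bigl(t+p\,g(t)\bigr)\qquad\text{for some } g\in\mathbb Z[t].$$
The $p$-adic contraction $t\mapsto c-p\,g(t)$ has a fixed point $t\in\hat B$. For this $t$ we have $u=u_0(1+pet)^e$. ∎

Choose positive integers $r,d$ as follows. If $p$ is odd, let $r$ be a primitive root modulo $pq$ and let $d=\varphi(q)$. If $p=2$, let $r=5$ and $d=q/4$. In both cases $r$ has order $d$ modulo $q$ and order $pd$ modulo $pq$, so
$$r^d-1=qk\qquad\text{with } p\nmid k.$$
Define $\tau\in\Gamma$ by $\tau\zeta=\zeta^r$. Then $\tau^d=1$. If $p$ is odd, $\tau$ generates $\Gamma$. If $p=2$, then $\tau$ and complex conjugation $\iota$ generate $\Gamma$. Put $\xi=\zeta^k$, which is again a primitive $q$-th root of unity.

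**Lemma 3.** *For every cyclic extension $T/\hat A$ of degree $q$, there is a unit $y\in T[\zeta]$ with*
$$\sigma y=\xi y,\qquad y^q\sim1,\qquad \tau y\sim y^r.$$

*Proof.* Choose $\theta\in T$ of trace $1$ and form the Lagrange resolvent
$$w=\sum_{i=0}^{q-1}\zeta^{-i}\sigma^i(\theta).$$
Then $\sigma w=\zeta w$ and $w\equiv1\pmod{1-\zeta}$. Since $p$ divides $(1-\zeta)^q$, the element $1-\zeta$ lies in the Jacobson radical. Hence $w$ is a unit.

Both $w^r$ and $\tau w$ are multiplied by $\zeta^r$ under $\sigma$, so $w^r/\tau w\in\hat B^\times$. In the group ring $\mathbb Z[\Gamma]$, the element $r-\tau$ divides $r^d-\tau^d=qk$. By Lemma 2 it therefore acts surjectively on $\hat B^\times/B^\times$. So there is $v\in\hat B^\times$ with $v^r/\tau v\sim w^r/\tau w$.

Replace $w$ by $w/v$. We still have $\sigma w=\zeta w$, and now $\tau w\sim w^r$. Iterating gives $w=\tau^dw\sim w^{r^d}$, that is, $w^{qk}\sim1$. Take $y=w^k$. ∎

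**Lemma 4.** *Let $T/\hat A$ be cyclic of degree $q$. Suppose that a unit $y\in T[\zeta]$ satisfies $\sigma y=\xi y$ and $y^q\sim1$, and that the group $B^\times y^{\mathbb Z}$ is $\Gamma$-stable. Then $T\cong S\otimes_A\hat A$ for a cyclic extension $S/A$. In particular, $T/pT$ lifts to $A$.*

*Proof.* Put $\Omega=T[\zeta][1/p]$. The projectors $\frac1q\sum_j\xi^{-ij}\sigma^j$ decompose $\Omega$ into the eigenspaces of $\sigma$ with eigenvalues $\xi^i$, $0\le i<q$. Since $y$ is a unit, the $\xi^i$-eigenspace is $\hat B[1/p]\,y^i$. Thus
$$\Omega=\bigoplus_{i=0}^{q-1}\hat B[1/p]\,y^i\quad\text{contains}\quad E=\bigoplus_{i=0}^{q-1}B[1/p]\,y^i,$$
and multiplication gives $E\otimes_A\hat A\cong\Omega$. By the hypotheses, $E$ is a subring stable under $\sigma$ and $\Gamma$. We show that the $\sigma$-stable $A$-algebra
$$S=E\cap T$$
has the required property.

Flat base change commutes with taking invariants of a finite group, so
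$$E^\Gamma\otimes_A\hat A\cong\Omega^\Gamma=T[1/p].$$
Let $Q=T[1/p]/T$. Every element of $Q$ is killed by a power of $p$, and $A/p^jA=\hat A/p^j\hat A$ for all $j$. Hence multiplication gives $Q\otimes_A\hat A\cong Q$. Now $S=\ker(E^\Gamma\to Q)$, so flatness gives
$$S\otimes_A\hat A\cong\ker\bigl(T[1/p]\to Q\bigr)=T.$$
This isomorphism is the multiplication map, so it respects products and $\sigma$. By faithful flatness, $S/A$ is a cyclic extension. Finally, $S/pS\cong T/pT$. ∎

**Proof of Theorem 1(a).** By (ASW), the given extension is $\operatorname{AS}(\bar a_1,\dots,\bar a_n)$ for some $a_i\in R$. Take $m=n$ and $q=p^n$. By (H), $\operatorname{AS}(x_1,\dots,x_n)$ lifts to a cyclic extension $T/\hat A$. Since $\tau$ generates $\Gamma$, the unit from Lemma 3 satisfies the hypotheses of Lemma 4. So $\operatorname{AS}(x_1,\dots,x_n)$ lifts to $A$. Base change along $A\to R$, $x_i\mapsto a_i$, gives the required lift. ∎

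**Proof of Theorem 1(b).** Write $\bar S=\operatorname{AS}(\bar a_1,\dots,\bar a_n)$ with $a_i\in R$. Take $m=n+1$ and $q=2^{n+1}$. By (H), lift $\operatorname{AS}(x_1,\dots,x_{n+1})$ to $T/\hat A$. The fixed ring $T_0$ of $\sigma^{q/2}$ then lifts $\operatorname{AS}(x_1,\dots,x_n)$.

Take $y$ from Lemma 3 and put $z=y/\iota y$. Since $\sigma(\iota y)=\xi^{-1}\iota y$, we have
$$\sigma z=\xi^2z,\qquad z^q\sim1,\qquad\tau z\sim z^5,\qquad\iota z=z^{-1}.$$
The first relation shows that $z\in T_0[\zeta]$. Consider the unit $y'=(z,\xi z)$ of $(\operatorname{Ind}T_0)[\zeta]$, a ring in which $B$ is embedded diagonally. The generator of the Galois group sends $y'$ to $(\xi z,\xi^2z)=\xi y'$. Since $\xi^q=1$, $\tau\xi=\xi^5$ and $\iota\xi=\xi^{-1}$, we also have
$$(y')^q\sim1,\qquad\tau y'\sim (y')^5,\qquad\iota y'=(y')^{-1}.$$
Lemma 4 therefore applies to $\operatorname{Ind}T_0$, and $\operatorname{Ind}\operatorname{AS}(x_1,\dots,x_n)$ lifts to $A$. Base change along $x_i\mapsto a_i$ for $i\le n$ and $x_{n+1}\mapsto0$ finishes the proof. ∎

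## 3. Lifting Brauer classes

Let $S/R$ be cyclic of degree $q$, with norm $N$, and let $c\in R^\times$. The cyclic algebra
$$(S,c)=\bigoplus_{i=0}^{q-1}Su^i,\qquad us=\sigma(s)u,\quad u^q=c,$$
is Azumaya of degree $q$. For $t\in S^\times$, the substitution $u\mapsto tu$ gives $(S,cN(t))\cong(S,c)$.

We use the following published results. The last one concerns characteristic $p$ only, and it is also the starting point of Saltman's proof of (c).

**(B1)** The Brauer class of an Azumaya algebra of degree $q$ is killed by $q$ [S81].

**(B2)** The Brauer group of a regular domain injects into that of its fraction field [AG, Theorem 7.2].

**(B3)** Over a field, $[(\operatorname{Ind}S,c)]=[(S,c)]$. If $S'\subset S$ is the subextension of degree $q/e$, then $e[(S,c)]=[(S',c)]$. Both statements hold because $[(S,c)]$ is an additive function of the $\mathbb Q/\mathbb Z$-valued Galois character $\chi$ of $S$ [Se, Ch. XIV, §1; GS, §4.7], and the characters of $\operatorname{Ind}S$ and $S'$ are $\chi$ and $e\chi$.

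**(B4)** Let $C$ be any ring with $pC=0$. For $a,b\in C$, the algebra
$$\Delta(a,b)=C\langle X,Y\rangle/(X^p-a,\ Y^p-b,\ XY-YX-1)$$
is Azumaya of degree $p$. The classes of these algebras generate the subgroup of $\operatorname{Br}(C)$ killed by $p$ (Knus–Ojanguren–Saltman [KOS, pp. 44–46]).

From now on, $A$ is the ring of §2 with two variables, which we call $a$ and $b$.

**Lemma 5.** *For each $n\ge1$ there is an Azumaya $A$-algebra $D_n$ of $p$-power degree such that*
$$p^{n-1}[D_n/pD_n]=[\Delta(a,b)]\quad\text{in }\operatorname{Br}(\mathbb F_p[a,b]).$$

*Proof.* Let $\bar S$ be the extension $\operatorname{AS}(ab,0,\dots,0)$ of $\mathbb F_p[a,b]$ of degree $p^n$. If $p=2$, replace it by $\operatorname{Ind}\bar S$. Call the resulting degree $q$.

*Step 1: a lift that splits modulo $a$.* By Theorem 1(a) or (b), $\bar S$ lifts to a class $\psi\in H^1(A,\mathbb Z/q)$. Let $\varepsilon:A\to A$ send $a\mapsto0$ and $b\mapsto b$, and let $S/A$ represent $\psi-\varepsilon_*\psi$. Setting $a=0$ splits $\bar S$, so $S$ still lifts $\bar S$. Since $\varepsilon$ is congruent to the identity modulo $a$, the extension $S/aS$ is split.

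*Step 2: gluing.* By (H), $S/a^2S$ is also split, so we may identify it with $(A/a^2A)^q$. Choose $t\in S$ with image $(a,1,\dots,1)$. Then $N(t)\equiv a\pmod{a^2}$, so
$$N(t)=av\qquad\text{with }v\in1+aA.$$
The open sets $\operatorname{Spec}A[1/a]$ and $\operatorname{Spec}A[1/v]$ cover $\operatorname{Spec}A$. On their intersection, $t$ is a unit and $a=v^{-1}N(t)$. The cyclic algebras
$$(S[1/a],\,a)\qquad\text{and}\qquad(S[1/v],\,v^{-1})$$
are therefore isomorphic there. They glue to an Azumaya $A$-algebra $D_n$ of degree $q$.

*Step 3: the class modulo $p$.* By (B2), it suffices to check the asserted equality over $K=\mathbb F_p(a,b)$. The map $A\to K$ factors through $A[1/a]$, so $D_n\otimes_AK\cong(\bar S\otimes K,a)$. By (B3),
$$p^{n-1}[D_n\otimes_AK]=[(L,a)],\qquad L=K[Z]/(Z^p-Z-ab),\quad\sigma Z=Z+1.$$
In $\Delta(a,b)$, the element $\alpha=XY$ satisfies $X\alpha=(\alpha+1)X$. It follows that $X^{j+1}Y^{j+1}=(\alpha+j)X^jY^j$, and hence
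$$ab=X^pY^p=\alpha(\alpha+1)\cdots(\alpha+p-1)=\alpha^p-\alpha.$$
So $Z\mapsto\alpha$, $u\mapsto X$ defines a homomorphism $(L,a)\to\Delta(a,b)\otimes K$. It is an isomorphism, since the source is simple and both sides have dimension $p^2$. ∎

**Proof of Theorem 1(c).** Let $\beta\in\operatorname{Br}(\bar R)$ satisfy $p^n\beta=0$. We use induction on $n$, the case $n=0$ being trivial. By (B4), there are finitely many $a_i,b_i\in R$ with
$$p^{n-1}\beta=\sum_i[\Delta(\bar a_i,\bar b_i)].$$
Let $f_i:A\to R$ send $(a,b)$ to $(a_i,b_i)$, and put
$$\delta=\sum_i[D_n\otimes_{A,f_i}R]\in\operatorname{Br}(R).$$
By (B1), $\delta$ has $p$-power order. By Lemma 5, its image $\bar\delta\in\operatorname{Br}(\bar R)$ satisfies $p^{n-1}(\beta-\bar\delta)=0$. By induction, $\beta-\bar\delta$ has a lift of $p$-power order. Adding $\delta$ gives such a lift of $\beta$. ∎
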